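\documentclass[letterpaper]{article}
\usepackage{times}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Achieving Proportionality up to the Maximin Item\\ and Pareto Optimality with Commonly Ranked Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study whether indivisible goods can be divided both fairly and efficiently when fairness means \emph{proportionality up to the maximin item} (PROPm). Baklanov, Garimidi, Gkatzelis, and Schoepflin asked whether PROPm is compatible with Pareto optimality. The stronger notion of envy-freeness up to any good was recently shown not to be, even for positive additive values. We prove that a Pareto optimal PROPm allocation exists for any number of agents with strictly increasing subadditive valuations, provided that all agents but one rank the individual goods in the same order. The remaining agent receives her full proportional share. Every other agent needs only an $(n-1)/n$ fraction of her maximin item, and this fraction is the best possible. The question remains open for unrestricted rankings.
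\end{abstract}

\section{Introduction}

Suppose that a set of indivisible goods is to be divided among $n$ agents. Two requirements are basic. The outcome should be \emph{Pareto optimal}, so that no agent can be made happier without harming another. It should also come close to \emph{proportionality}, which entitles each agent to a $1/n$ fraction of her value for all the goods. Exact proportionality can fail, so one has to decide how large a shortfall to excuse.

The most permissive standard answer, PROP1, excuses a shortfall equal to the best good that the agent did not receive. It is compatible with Pareto optimality for additive valuations~\cite{CFS,AMS}. However, it excuses a large shortfall even when the valuable good sits in a bundle with many other goods that could have been shared. Baklanov et al.~\cite{BGGS1} proposed a stricter answer, PROPm. An agent looks at the least valuable good in each of the other bundles, and her shortfall may not exceed the best of these. Thus a large shortfall must be explained by a bundle made up entirely of large goods. They proved existence for up to five additive agents, and later for any number~\cite{BGGS2}. They also asked whether PROPm and Pareto optimality can be achieved together~\cite{BGGS1}.

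The two requirements pull in opposite directions. Efficiency tends to send a small good to the agent who appreciates it most, and one small good is enough to ruin a bundle as an explanation. When goods may have zero value, an example of Plaut and Roughgarden~\cite{PR} already rules out compatibility. The substantive question therefore concerns positive values.

In this paper we give a positive answer when the agents agree on the order of the goods, however much they disagree on their values. We can also accommodate one agent whose ranking is arbitrary.

\section{Additional Related Work}

An allocation is \emph{envy-free up to any good} (EFx) if no agent prefers another bundle to her own once any single good is removed from it~\cite{CKMPSW}. For additive valuations EFx implies PROPm. Two notions that lie between them are average-EFx~\cite{BGGS1} and PROPavg. Kobayashi and Mahara~\cite{KM} showed that PROPavg allocations always exist, without an efficiency guarantee.

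Plaut and Roughgarden~\cite{PR} showed that EFx and Pareto optimality are compatible for identical valuations with positive marginal values, and for two agents with positive additive values. Compatibility is also known for two-valued instances~\cite{ABFHV} and for lexicographic preferences~\cite{HSVX}. In general it fails: Mahabadi, Ramakrishnan, and Tarnawski~\cite{MRT} gave a four-agent instance with positive additive values and no Pareto optimal EFx allocation. Envy-freeness up to one good is compatible with Pareto optimality for additive valuations~\cite{CKMPSW,BKV}, but not for submodular ones~\cite{MS}.

Instances with a common ranking, or \emph{ordered} instances, are a standard class. They are the hardest additive instances for the maximin share~\cite{BL}, and they admit EFx allocations~\cite{PR}, although that result does not provide Pareto optimality. We know of no earlier theorem that combines PROPm with Pareto optimality on all positive ordered instances, even for three additive agents.

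Our proof uses three familiar operations. We rotate bundles along cycles, as in Lipton et al.~\cite{LMMS}. We pass a small good to a poor agent, as in the leximin arguments of~\cite{PR}. Finally, we let one agent select her favorite bundle, as in cut-and-choose.

\section{Our Results}

Our main result, Theorem~\ref{thm:main}, concerns any number of agents with strictly increasing subadditive valuations. If all of them except possibly one rank the individual goods in the same order, then some Pareto optimal allocation gives every agent $i$ a bundle $X_i$ with
\begin{equation}\label{eq:sharp}
v_i(X_i)+\frac{n-1}{n}\,d_i(X)\ \ge\ \frac{v_i(M)}{n},
\end{equation}
where $M$ is the set of goods and $d_i(X)$ is her value for her maximin item. PROPm is the same inequality with coefficient $1$. The coefficient $(n-1)/n$ cannot be lowered, even without asking for efficiency. For two additive agents, \eqref{eq:sharp} is exactly EFx and the ranking condition is vacuous, so the theorem contains the two-agent result of~\cite{PR}.

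The difficulty is that PROPm depends on the contents of the other bundles, so a Pareto improvement can destroy it. We get around this by optimizing an objective that depends only on the agents' utilities. We give each agent a ladder of utility targets, with one level for each position in the ranking, and we stop at the last level that all agents can reach together. We then show that the failure to reach the next level forces some bundle to consist only of highly ranked goods. This bundle accounts for the shortfalls.

Our result falls short of a full answer to the question in~\cite{BGGS1}. For arbitrary rankings we obtain only the weaker guarantees of Section~\ref{sec:ext}, and our argument does not give a polynomial-time algorithm.

\section{Preliminaries}

There is a set $N$ of $n\ge2$ agents and a set $M$ of $m\ge1$ goods. Each agent $i$ has a valuation $v_i:2^M\to\mathbb{R}_{\ge0}$ with $v_i(\emptyset)=0$, and we write $v_i(g)$ for $v_i(\{g\})$. Except in Observation~\ref{obs:zero}, every valuation is \emph{strictly increasing}, meaning $v_i(S)<v_i(T)$ whenever $S\subsetneq T$, and \emph{subadditive}, meaning $v_i(S\cup T)\le v_i(S)+v_i(T)$. Additive valuations with positive values have both properties. Outside of numerical examples we scale the valuations so that $v_i(M)=1$.

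An \emph{allocation} $X=(X_i)_{i\in N}$ is a partition of $M$ into possibly empty bundles. It is \emph{Pareto optimal} if no other allocation is at least as good for every agent and strictly better for some agent. Let $m_i(S)=\min_{g\in S}v_i(g)$, with $m_i(\emptyset)=0$, and let
\[
d_i(X)=\max_{k\ne i}m_i(X_k).
\]
Agent $i$ is \emph{PROPm satisfied} if $v_i(X_i)+d_i(X)\ge v_i(M)/n$, and she is \emph{sharply PROPm satisfied} if \eqref{eq:sharp} holds. An allocation is PROPm, or sharply PROPm, if every agent is satisfied in the corresponding sense.

An agent $i$ \emph{agrees} with an ordering $g_1,\dots,g_m$ of the goods if $v_i(g_1)\ge\dots\ge v_i(g_m)$. This condition involves only single goods. It places no restriction on how different agents compare larger bundles.

\section{Initial Observations}

We begin with four examples that show what one can hope to prove. The first explains why we require strictly increasing valuations. It is the instance used in~\cite{PR} for EFx.

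\begin{observation}\label{obs:zero}
If goods may have zero value, two additive agents need not have a Pareto optimal PROPm allocation.
\end{observation}
\begin{proof}
Let the values for goods $(a,b,c)$ be $(2,1,0)$ and $(2,0,1)$. A Pareto optimal allocation gives $b$ to agent 1 and $c$ to agent 2. The agent who does not receive $a$ has value $1$, and the other bundle contains a good worth $0$ to her. Her proportional share is $3/2$.
\end{proof}

\begin{observation}\label{obs:tight}
For every $n\ge2$, the coefficient $(n-1)/n$ in \eqref{eq:sharp} cannot be replaced by a smaller one, even for identical additive valuations.
\end{observation}
\begin{proof}
Take $n-1$ goods, each worth $1/(n-1)$. Some agent $i$ receives nothing and has $d_i(X)=1/(n-1)$. A coefficient $\lambda$ must therefore satisfy $\lambda/(n-1)\ge1/n$.
\end{proof}

The next two observations rule out the usual routes to an efficient fair allocation. Both use two additive agents with positive values and a common ranking.

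\begin{observation}\label{obs:nash}
There is a PROPm allocation whose only Pareto improvement is not PROPm. In the same instance, the allocation that maximizes the product of the utilities is not PROPm.
\end{observation}
\begin{proof}
Let the values for $(a,b,c,t)$ be $(11,10,10,2)$ and $(13,10,10,1)$, so the proportional shares are $16.5$ and $17$. The allocation $(\{a,c\},\{b,t\})$ has utilities $(21,11)$. It is PROPm because $21\ge16.5$ and $11+10\ge17$. Its only Pareto improvement is $(\{b,c,t\},\{a\})$, with utilities $(22,13)$, and this is not PROPm because $13+1<17$. The latter allocation has product $286$, while every other allocation has product at most $280$.
\end{proof}

\begin{observation}\label{obs:fpo}
There is an instance in which every PROPm allocation is Pareto dominated by a fractional allocation.
\end{observation}
\begin{proof}
Let the values for $(a,b,c)$ be $(10,3,1)$ and $(10,2,2)$, so both proportional shares are $7$. If the holder of $a$ has a second good, then the other agent $i$ has $v_i(X_i)+d_i(X)\le4$. Hence, in a PROPm allocation, one agent has $\{a\}$ and the other has $\{b,c\}$. If agent 1 has $a$, both gain when she trades $1/4$ of it for $b$. If agent 2 has $a$, both gain when she trades $3/20$ of it for $c$.
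\end{proof}

Market-based methods such as that of~\cite{BKV} return allocations that no fractional allocation dominates, so they cannot guarantee PROPm.

\section{Pareto Optimal PROPm Allocations for Ordered Instances}\label{sec:main}

We prove a statement that holds for every instance and every ordering of the goods, and then apply it to the common ranking.

Fix an ordering $g_1,\dots,g_m$ and an agent $z$. For $0\le r\le m$, let $T_r=\{g_1,\dots,g_r\}$. For each agent $i\ne z$ define
\[
w_i(0)=1,\qquad w_i(r)=\max_{t\ge r}v_i(g_t)\quad(1\le r\le m),\qquad w_i(m+1)=0,
\]
and let $w_z(r)=0$ for all $r$. The \emph{target} of agent $i$ at level $r$ is
\[
\tau_i(r)=\frac1n-\frac{n-1}{n}\,w_i(r).
\]
Targets are nondecreasing in $r$, and $\tau_i(m+1)=1/n$. Agent $i$ \emph{reaches level $r$} with a bundle $S$ if $v_i(S)\ge\tau_i(r)$. An allocation reaches level $r$ if every agent does so with her own bundle. In particular, agent $z$ needs value $1/n$ at every level.

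\begin{theorem}\label{thm:ladder}
There are a Pareto optimal allocation $X$ and a level $r\in\{1,\dots,m\}$ such that
\begin{enumerate}
\item[(a)] $X$ reaches level $r$, and
\item[(b)] for every agent $e$ with $v_e(X_e)<1/n$, some other agent holds a nonempty subset of $T_r$ as her entire bundle.
\end{enumerate}
\end{theorem}

\begin{proof}
Giving every good to $z$ reaches level $0$, since $\tau_i(0)\le0$ for $i\ne z$. Let $r$ be the highest level that some allocation reaches. If $r=m+1$, choose an allocation of maximum total utility among those reaching level $m+1$. It is Pareto optimal and proportional, so it satisfies the theorem with level $m$.

Assume from now on that $r\le m$. In an allocation that reaches level $r$, call an agent \emph{low} if she does not reach level $r+1$. Every such allocation has a low agent, and $z$ is never low. Among the allocations that reach level $r$, choose $X$ by applying the following rules in order:
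\begin{enumerate}
\item[(R1)] minimize the number of low agents;
\item[(R2)] maximize the total utility of the low agents;
\item[(R3)] maximize the total utility of all agents.
\end{enumerate}

\begin{lemma}\label{lem:po}
The allocation $X$ is Pareto optimal.
\end{lemma}
\begin{proof}
Suppose $X'$ is a Pareto improvement. Then $X'$ reaches level $r$, and every agent who is low in $X'$ is low in $X$. By (R1), the two allocations have the same low agents. Their total utility in $X'$ is at least that in $X$, so by (R2) it is equal. The total utility of all agents is strictly larger in $X'$, which contradicts (R3).
\end{proof}

Fix a low agent $\ell$. We next identify two kinds of exchange that our choice of $X$ excludes. Given a partition $Y=(Y_i)_{i\in N}$, an \emph{admissible cycle} for $Y$ is a cyclic sequence of distinct agents in which each agent reaches level $r+1$ with the $Y$-bundle of her successor. We allow a cycle consisting of one agent, who is then her own successor.

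\begin{lemma}\label{lem:cycle}
\begin{enumerate}
\item[(i)] No admissible cycle for $X$ contains $\ell$.
\item[(ii)] If $Y$ is obtained from $X$ by moving one good from $X_k$ to $X_\ell$, where $k\ne\ell$, then no admissible cycle for $Y$ contains $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), give each agent on such a cycle the bundle of her successor. All these agents, including $\ell$, now reach level $r+1$, and all other agents keep their bundles. This contradicts (R1).

For (ii), give each agent on such a cycle the $Y$-bundle of her successor, and give every other agent her own $Y$-bundle. Agents on the cycle reach level $r+1$. Since $k$ is on the cycle, every agent off the cycle receives a superset of her bundle in $X$. The new allocation therefore reaches level $r$ and has no new low agent. By (R1), every agent who was low is still low, so none of them is on the cycle. It follows that no low agent has lost value, and that $\ell$ has kept her bundle and gained a good. Since $v_\ell$ is strictly increasing, this contradicts (R2).
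\end{proof}

We now prove (b). Suppose that it fails for an agent $e$. Then $v_e(X_e)<1/n$, and every nonempty bundle other than $X_e$ contains a good outside $T_r$. Let
\[
K=\{k\in N\setminus\{\ell\}:X_k\not\subseteq T_r\}.
\]
Every agent outside $K\cup\{\ell,e\}$ has an empty bundle. Moreover $z\in K$, because $v_z(X_z)\ge1/n$ implies that $X_z$ is nonempty and that $z$ is neither $\ell$ nor $e$.

For each $k\in K$, choose a good $h_k\in X_k\setminus T_r$ and set $B_k=X_k\setminus\{h_k\}$. For $k\notin K$, set $B_k=X_k$. The next lemma shows that each agent other than $z$ can still reach the next level with one of these reduced bundles.

\begin{lemma}\label{lem:point}
There is a map $f:N\setminus\{z\}\to K\cup\{\ell,e\}$ such that $v_i(B_{f(i)})\ge\tau_i(r+1)$ for all $i\ne z$, and $f(e)\in K\cup\{\ell\}$.
\end{lemma}
\begin{proof}
Fix $i\ne z$ and write $w=w_i(r+1)$. Each $h_k$ lies outside $T_r$, so $v_i(h_k)\le w$. By subadditivity,
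\begin{equation}\label{eq:sum}
\sum_{k\in K\cup\{\ell,e\}}v_i(B_k)\ \ge\ 1-|K|\,w.
\end{equation}
The sum has at most $n$ nonnegative terms, and $|K|\le n-1$. Its largest term is therefore at least $(1-(n-1)w)/n=\tau_i(r+1)$. This defines $f(i)$ as required, except possibly when $i=e$ and $e\notin K\cup\{\ell\}$.

In that case $|K|\le n-2$ and $v_e(B_e)=v_e(X_e)<1/n$. Removing this term from \eqref{eq:sum} leaves at most $n-1$ nonnegative terms whose sum is at least $(n-1)/n-(n-2)w$. One of them is at least
\[
\frac1n-\frac{n-2}{n-1}\,w\ \ge\ \frac1n-\frac{n-1}{n}\,w\ =\ \tau_e(r+1),
\]
and we let $f(e)$ be its index.
\end{proof}

For $k\in K$, let $Y^k$ be the partition obtained from $X$ by moving $h_k$ to $X_\ell$. Observe that
\begin{equation}\label{eq:contain}
X_j\supseteq B_j\quad\text{and}\quad Y^k_j\supseteq B_j\qquad\text{for all }j\in N\text{ and }k\in K.
\end{equation}
Consider the directed graph with an edge from $i$ to $f(i)$ for each $i\ne z$. We first show that it is acyclic, and then use agent $z$ to close a cycle.

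\begin{lemma}\label{lem:acyclic}
The graph of $f$ has no directed cycle.
\end{lemma}
\begin{proof}
Let $C$ be a cycle, possibly a loop. By Lemma~\ref{lem:point} and \eqref{eq:contain}, $C$ is admissible for $X$ and for every $Y^k$. By Lemma~\ref{lem:cycle}, it contains neither $\ell$ nor any member of $K$. Every vertex of $C$ is in the image of $f$, so $C$ must be a loop at $e$. But then $e=f(e)\in K\cup\{\ell\}$, a contradiction.
\end{proof}

Since $z$ is the only vertex without an outgoing edge, the path that follows $f$ from any agent ends at $z$. Recall that $z\in K$, and consider the partition $Y^z$. By subadditivity, some bundle $Y^z_j$ is worth at least $1/n=\tau_z(r+1)$ to agent $z$. Form the cycle that goes from $z$ to $j$ and then follows $f$ back to $z$; if $j=z$, this is a loop. By Lemma~\ref{lem:point} and \eqref{eq:contain}, the cycle is admissible for $Y^z$. It contains $z$, which contradicts Lemma~\ref{lem:cycle}(ii). This proves (b).

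Finally, $v_\ell(X_\ell)<\tau_\ell(r+1)\le1/n$, so (b) applies to $\ell$ and shows that $T_r$ is nonempty. Hence $r\ge1$, which completes the proof of Theorem~\ref{thm:ladder}.
\end{proof}

For an agent who agrees with the ordering, the bundle supplied by (b) is exactly what PROPm requires.

\begin{theorem}\label{thm:main}
Let the valuations be strictly increasing and subadditive, and let $z$ be any agent. If all agents other than $z$ agree with a common ordering of the goods, then there is a Pareto optimal, sharply PROPm allocation in which $z$ receives at least her proportional share.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:ladder} to the common ordering. By (a), $v_z(X_z)\ge1/n$. Any agent with value at least $1/n$ satisfies \eqref{eq:sharp}, so consider an agent $i$ with $v_i(X_i)<1/n$. By (b), some other agent holds a nonempty bundle $W\subseteq T_r$. Since $i$ agrees with the ordering,
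\[
d_i(X)\ \ge\ m_i(W)\ \ge\ v_i(g_r)\ =\ w_i(r).
\]
Substituting this into $v_i(X_i)\ge\tau_i(r)$ gives \eqref{eq:sharp}.
\end{proof}

\section{Extensions and the Minimax Share}\label{sec:ext}

Theorem~\ref{thm:ladder} makes no assumption on the rankings, so it also applies when the agents agree only approximately, or not at all. For $\beta\ge1$, say that agent $i$ \emph{$\beta$-agrees} with $g_1,\dots,g_m$ if $v_i(g_t)\le\beta\,v_i(g_s)$ whenever $s\le t$.

\begin{corollary}\label{cor:general}
For every instance with strictly increasing subadditive valuations, every ordering of the goods, and every agent $z$, there is a Pareto optimal allocation $X$ such that
\begin{itemize}
\item $v_z(X_z)\ge1/n$;
\item every agent $i$ who $\beta$-agrees with the ordering has $v_i(X_i)+\beta\,\frac{n-1}{n}\,d_i(X)\ge1/n$;
\item every agent $i$ has $v_i(X_i)+\frac{n-1}{n}\max_{g\in M}v_i(g)\ge1/n$.
\end{itemize}
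\end{corollary}
\begin{proof}
Take $X$ and $r$ from Theorem~\ref{thm:ladder}. The first and third claims follow from (a). For the second, we may assume $v_i(X_i)<1/n$. If $W\subseteq T_r$ is the bundle given by (b), then $w_i(r)\le\beta\,m_i(W)\le\beta\,d_i(X)$, and the claim follows from (a).
\end{proof}

We can also strengthen the benchmark. The \emph{minimax share} of agent $i$~\cite{BL} is
\[
\mu_i=\min_{Y}\ \max_{k\in N}v_i(Y_k),
\]
where $Y$ ranges over all partitions of $M$ into $n$ bundles. Subadditivity gives $\mu_i\ge1/n$, and the gap can be large. For example, $\mu_i$ is at least her value for any single good.

\begin{theorem}\label{thm:minimax}
Under the assumptions of Theorem~\ref{thm:main}, there is a Pareto optimal allocation $X$ with $v_z(X_z)\ge\mu_z$ and $v_i(X_i)+d_i(X)\ge\mu_i$ for every agent $i$.
\end{theorem}
\begin{proof}
Repeat the proof of Theorem~\ref{thm:ladder} with the targets $\tau_i(r)=\mu_i-w_i(r)$, and with the hypothesis of (b) replaced by $v_e(X_e)<\mu_e$. Since $0<\mu_i\le1$, level $0$ is again reached by giving everything to $z$. Lemmas~\ref{lem:po} and~\ref{lem:cycle} are unchanged, and again $z\in K$.

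For Lemma~\ref{lem:point}, choose $f(i)$ with $v_i(X_{f(i)})\ge\mu_i$, which is possible by the definition of $\mu_i$. This bundle is nonempty, so $f(i)\in K\cup\{\ell,e\}$. Also $f(e)\ne e$, because $v_e(X_e)<\mu_e$. The bundle $B_{f(i)}$ omits at most one good of $X_{f(i)}$, and that good lies outside $T_r$. Subadditivity therefore gives $v_i(B_{f(i)})\ge\mu_i-w_i(r+1)$.

Lemma~\ref{lem:acyclic} follows as before, and the final cycle exists because some bundle of $Y^z$ is worth at least $\mu_z$ to agent $z$. Thus (a) and (b) hold for the new targets. As in Theorem~\ref{thm:main}, every agent with $v_i(X_i)<\mu_i$ has $d_i(X)\ge w_i(r)$, which proves the claim.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that PROPm is compatible with Pareto optimality, with the best possible coefficient on the maximin item, whenever all agents but one share a ranking of the goods. The allocation is selected by rules that mention only utilities. The common ranking enters in a single place: it ensures that a bundle of goods from $T_r$ is a bundle of large goods for every agent who needs one.

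The main open problem is to remove this assumption. The reduction to ordered instances used for the maximin share~\cite{BL} preserves lower bounds on utilities, but it need not preserve the small goods in the other bundles, so it does not apply here. Even three additive agents with unrelated rankings are not covered by our results. It would also be interesting to know whether PROPavg or average-EFx is compatible with Pareto optimality on ordered instances, and whether the allocations promised by Theorem~\ref{thm:main} can be found in polynomial time for additive valuations.

\end{document}
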